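\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\monosubmp}{\textsc{Mono-Sub-MP}\xspace}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\title{Short Proofs for Monotone Submodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone submodular multiway partition (\monosubmp) asks for a partition of a ground set into $k$ parts, one for each of $k$ given terminals, that has minimum total value under a monotone submodular function. Bi, Chandrasekaran, and Joshi proved that the problem has a $4/3$-approximation and that a $(10/9-\epsilon)$-approximation needs exponentially many evaluation queries. We give short proofs of both statements. The upper bound comes from applying the Lov\'asz extension to a one-line inequality between vectors. The lower bound comes from a new instance, a randomly oriented complete multigraph, whose analysis needs only an edge count and Hoeffding's inequality. It does not use the symmetry gap framework. The instance gives the factor $10/9$ with just three terminals, and with more terminals the same proof gives $4-2\sqrt2>1.1715$.
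\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a set of $n$ elements. A function $f:2^V\to\R_{\ge0}$ is \emph{submodular} if $f(A\cap B)+f(A\cup B)\le f(A)+f(B)$ for all $A,B\subseteq V$, \emph{monotone} if adding elements never lowers its value, and \emph{normalized} if $f(\emptyset)=0$. An instance of \monosubmp consists of an evaluation oracle for a function with these three properties and distinct terminals $t_1,\dots,t_k\in V$. Call a partition $V_1,\dots,V_k$ of $V$ \emph{feasible} if $t_i\in V_i$ for all $i\in[k]$, and call $\sum_i f(V_i)$ its \emph{cost}. The task is to find a feasible partition of minimum cost. We denote this cost by $\opt(f)$.

\paragraph{Motivations and Connections.}
When $f$ is a rank function, \monosubmp is a partitioning problem for matrices or matroids. When $f$ is the coverage function of a graph, the cost is the weight of a multiway cut plus the total edge weight, so the problem is NP-hard. Bi, Chandrasekaran, and Joshi \cite{BCJ} discuss these special cases. In the related problem without terminals, where the $k$ parts only have to be non-empty, the best factor achievable with polynomially many queries is $4/3$ \cite{CW,San}. The parameterized complexity of \monosubmp is treated in \cite{HKOSS}.

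\paragraph{Approximability.}
The greedy splitting algorithm of Zhao, Nagamochi, and Ibaraki \cite{ZNI} has factor $2-2/k$ for \monosubmp. Chekuri and Ene \cite{CE} rounded a convex relaxation to get factor $2$ without assuming monotonicity. For that more general problem, Ene, Vondr\'ak, and Wu \cite{EVW} reached $2-2/k$ and proved a matching query lower bound with Vondr\'ak's symmetry gap framework \cite{Von}. The main result of Bi, Chandrasekaran, and Joshi \cite[Theorems 1.1 and 1.2]{BCJ} places the approximability of \monosubmp between $10/9$ and $4/3$. We know of no other proof of either bound. This paper reproves both. It does not address their separate results on graph coverage functions.

\subsection{Results and Techniques}

We begin with the upper bound.

\begin{theorem}[\cite{BCJ}]\label{thm:upper}
There is a polynomial-time $4/3$-approximation algorithm for \monosubmp.
\end{theorem}

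We keep the algorithm of \cite{BCJ}, which rounds a fractional partition $x_1,\dots,x_k$ at a random threshold in $[1/4,1]$. We also keep its charging scheme, in which thresholds below $1/4$ pay for the elements left unassigned. In \cite{BCJ}, the charging is justified by a scalar inequality, proved in three cases, followed by an element-by-element telescoping argument and an identity from \cite{CE}. We prove the scalar inequality in one line from $p(1-p)\le\min\{p,1/4\}$. A single use of the monotonicity and subadditivity of the Lov\'asz extension then replaces the remaining steps. The closest precedent for this step is in Ene, Vondr\'ak, and Wu \cite[Section 2]{EVW}. They write the cost of the unassigned elements as the extension evaluated at $1-\max_i x_i$ and apply convexity. Their decomposition of this vector is different and uses thresholds up to $1/2$.

The larger simplification is in the lower bound, which also becomes stronger.

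\begin{theorem}\label{thm:lower}
Fix $\epsilon>0$. A deterministic or randomized algorithm for \monosubmp needs $2^{\Omega(n)}$ evaluation queries to achieve
\begin{enumerate}
\item factor $10/9-\epsilon$ on instances with three terminals, or
\item factor $4-2\sqrt2-\epsilon$ on instances with $k$ terminals, for a suitable constant $k=k(\epsilon)$.
\end{enumerate}
\end{theorem}

Either item implies Theorem 1.2 of \cite{BCJ}, where $10/9$ is a limit as $k\to\infty$. The proof in \cite{BCJ} has two stages. One converts a symmetry gap into a query bound, using the multilinear relaxation and three lemmas of \cite{Von}. The other bounds the symmetry gap of a function on the grid $[k]\times[k]$, by bringing an arbitrary symmetric partition to a normal form through a long sequence of exchanges.

Our proof uses neither stage. The non-terminal elements are the edges of a complete multigraph on the terminals, and a hidden random orientation specifies a cheap partition. We compare the resulting function $f$ with a function $g$ that ignores the orientation. Both are additive on sets of non-terminals, so $\opt(g)$ can be bounded by counting edges. Both are explicit minima over a constant number of choices, so Hoeffding's inequality shows directly that a fixed query is unlikely to tell them apart.

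Hiding a random set in a minimum of simple terms is an idea of Goemans, Harvey, Iwata, and Mirrokni \cite{GHIM} and of Svitkina and Fleischer \cite{SF}. Santiago \cite{San} used it for partitioning without terminals. Attaching each element to two terminals and concealing which of them owns it is the idea behind the grid instances of \cite{EVW,BCJ}. What is new here is the function in Definition~\ref{def:instance} and its analysis. Table~\ref{tab:results} summarizes the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Bound for \monosubmp} & \textbf{In \cite{BCJ}} & \textbf{Here}\\
\hline
Upper bound & $4/3$ & $4/3$ (Theorem \ref{thm:upper})\\
\hline
Lower bound, $k=3$ & -- & $10/9$ (Theorem \ref{thm:lower})\\
\hline
Lower bound, $k\to\infty$ & $10/9\approx1.1111$ & $4-2\sqrt2\approx1.1716$ (Theorem \ref{thm:lower})\\
\hline
\end{tabular}
\caption{The lower bounds apply to algorithms that make $2^{o(n)}$ evaluation queries.}
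\label{tab:results}
\end{table}

\section{Monotone Submodular Multiway Partition}

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The two sections are independent. We use two outside results, each stated where it is needed: the polynomial-time solvability of the convex relaxation, and Hoeffding's inequality.

\subsection{Approximation Algorithm}\label{sec:upper}

Products, minima, maxima, and inequalities of vectors are taken coordinatewise. The \emph{Lov\'asz extension} of $f$ is
\[
\hat f(y):=\int_0^1 f(\{v\in V:y(v)\ge\theta\})\,d\theta\qquad\text{for }y\in[0,1]^V.
\]
Chekuri and Ene \cite{CE} showed that, given an evaluation oracle for a submodular function $f$, the following convex program can be solved in polynomial time:
\begin{equation}\label{eq:rel}
\opt_{\mathrm{frac}}:=\min\Big\{\sum_{i=1}^k\hat f(x_i):\ x_1,\dots,x_k\in[0,1]^V,\ \ \sum_{i=1}^kx_i=1,\ \ x_i(t_i)=1\ \ \forall i\in[k]\Big\}.
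\end{equation}
The indicator vectors of a feasible partition satisfy the constraints, so $\opt_{\mathrm{frac}}\le\opt(f)$.

\begin{algorithm}[H]
\caption{Threshold rounding \cite{BCJ}}\label{alg:round}
\begin{algorithmic}
\State Compute a minimizer $x_1,\dots,x_k$ of \eqref{eq:rel} and draw $\theta$ uniformly from $[1/4,1]$.
\State Set $A_i(\theta):=\{v:x_i(v)\ge\theta\}$ for $i\in[k]$, and $U(\theta):=V\setminus\bigcup_iA_i(\theta)$.
\State Put each $v\notin U(\theta)$ in the part $V_i$, where $i$ is the least index with $v\in A_i(\theta)$.
\State Add $U(\theta)$ to $V_k$ and return $V_1,\dots,V_k$.
\end{algorithmic}
\end{algorithm}

The output is feasible because $t_i\in A_j(\theta)$ exactly when $j=i$. Theorem~\ref{thm:upper} therefore follows from the next statement.

\begin{theorem}\label{thm:round}
The output of Algorithm~\ref{alg:round} has expected cost at most $\frac43\opt_{\mathrm{frac}}$.
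\end{theorem}

We need the classical fact that $\hat f$ is monotone and subadditive \cite{Edm,Lov}. For completeness, we include the usual proof by Edmonds' greedy vector.

\begin{lemma}\label{lem:subadd}
If $z,y_1,\dots,y_k\in[0,1]^V$ and $z\le\sum_iy_i$, then $\hat f(z)\le\sum_i\hat f(y_i)$.
\end{lemma}
\begin{proof}
List $V$ as $v_1,\dots,v_n$ in non-increasing order of $z$. Let $P_j:=\{v_1,\dots,v_j\}$ and $w(v_j):=f(P_j)-f(P_{j-1})\ge0$. For $v_j\in S\subseteq V$, submodularity gives $w(v_j)\le f(S\cap P_j)-f(S\cap P_{j-1})$. Summing gives $\sum_{v\in S}w(v)\le f(S)$, with equality when $S$ is one of the sets $P_j$. Integrating over the level sets of $y\in[0,1]^V$ gives $\langle w,y\rangle\le\hat f(y)$, with equality for $y=z$. Hence $\hat f(z)=\langle w,z\rangle\le\sum_i\langle w,y_i\rangle\le\sum_i\hat f(y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $z:=1-\max_ix_i$. Since $\sum_ix_i=1$,
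\[
z=\sum_{i=1}^kx_iz\ \le\ \sum_{i=1}^kx_i(1-x_i)\ \le\ \sum_{i=1}^k\min\{x_i,1/4\}.
\]
The set $U(\theta)=\{v:z(v)>1-\theta\}$ equals $\{v:z(v)\ge1-\theta\}$ for all but finitely many $\theta$. So Lemma~\ref{lem:subadd} gives
\[
\int_0^1f(U(\theta))\,d\theta=\hat f(z)\le\sum_{i=1}^k\hat f(\min\{x_i,1/4\})=\sum_{i=1}^k\int_0^{1/4}f(A_i(\theta))\,d\theta.
\]
As $f$ is monotone and $f(A\cup B)\le f(A)+f(B)$, the output costs at most $f(U(\theta))+\sum_if(A_i(\theta))$. Therefore
\[
\frac34\,\Ex\Big[\sum_{i=1}^kf(V_i)\Big]
\le\int_0^1f(U(\theta))\,d\theta+\sum_{i=1}^k\int_{1/4}^1f(A_i(\theta))\,d\theta
\le\sum_{i=1}^k\int_0^1f(A_i(\theta))\,d\theta=\opt_{\mathrm{frac}}.\qedhere
\]
\end{proof}

\begin{remark}
Raising $\theta$ to the least value $x_i(v)$ that is at least $\theta$ leaves the output unchanged. So we obtain a deterministic algorithm by trying the at most $kn$ values $x_i(v)\in[1/4,1]$ and keeping the cheapest partition.
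\end{remark}

\subsection{Inapproximability}\label{sec:lower}

Both items of Theorem~\ref{thm:lower} come from one statement.

\begin{theorem}\label{thm:general}
Fix $\epsilon\in(0,1)$ and integers $k\ge3$ and $1\le\tau\le k-2$, and let
\[
\rho:=1+\frac{\tau(k-1-\tau)}{k(k-1+\tau)}.
\]
An algorithm that achieves factor $\rho-\epsilon$ for \monosubmp with $k$ terminals, either in expectation or with constant positive probability, needs $2^{\Omega(n)}$ evaluation queries.
\end{theorem}

For $k=3$ and $\tau=1$ we have $\rho=10/9$. For $\tau=\lfloor\lambda k\rfloor$ with $\lambda=\sqrt2-1$, the value $\rho$ tends to $1+\lambda(1-\lambda)/(1+\lambda)=4-2\sqrt2$ as $k\to\infty$. Thus Theorem~\ref{thm:general} implies Theorem~\ref{thm:lower}. Section~\ref{sec:instance} constructs two functions whose optima differ by a factor of nearly $\rho$, and Section~\ref{sec:query} shows that they are hard to tell apart.

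\subsubsection{The Gap Instance}\label{sec:instance}

The construction depends on a small constant $\delta\in(0,1/2]$ and a large integer $m$.

\begin{definition}\label{def:instance}
Take the multigraph on $T:=[k]$ with $m$ parallel edges between every two vertices. Let $E$ be its edge set, and fix an orientation of the edges. The ground set is $V:=T\cup E$, and the terminals are $t_i:=i$.

For $I\subseteq T$, let $E(I)$ be the set of edges with at least one end in $I$, and let $H(I)\subseteq E(I)$ be the set of edges whose head is in $I$. Put $a:=(\tau/2+\delta)m$ and $b:=(\tau/2-\delta)m$. For $S\subseteq V$ and $I,J\subseteq T$, define
\begin{gather*}
c(S,I,J):=\big|(S\cap E)\cup E(I)\cup H(J)\big|+a\,\big|(S\cap T)\setminus I\big|+b\,\big|(S\cap T)\setminus J\big|,\\
f(S):=\min_{I,J\subseteq T}c(S,I,J),\qquad\qquad g(S):=\min_{I\subseteq T}c(S,I,I).
\end{gather*}
\end{definition}

Since $H(I)\subseteq E(I)$, the function $g$ does not depend on the orientation. For the same reason, replacing $J$ by $I\cup J$ does not increase $c(S,I,J)$. Intersecting both $I$ and $J$ with $S$ does not increase it either. Hence
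\begin{equation}\label{eq:nested}
\text{the minima defining $f(S)$ and $g(S)$ may be restricted to }I\subseteq J\subseteq S\cap T\text{ and }I\subseteq S\cap T,
\end{equation}
respectively. In words, $S$ buys its own edges at unit price, and each terminal in $S$ has three options. It can buy all its incident edges, or pay $a+b=\tau m$, or buy its incoming edges and pay $a$. The function $g$ forbids the third option. For a set chosen without knowledge of the orientation, the third option will turn out to be no better than the average of the other two.

\begin{lemma}\label{lem:valid}
Both $f$ and $g$ are non-negative, normalized, monotone, and submodular.
\end{lemma}
\begin{proof}
The first three properties hold because $c$ is non-negative, $c(\emptyset,\emptyset,\emptyset)=0$, and $c$ is non-decreasing in $S$. For the fourth, we use the standard partial minimization argument \cite{Top}. View $(S,I,J)$ as a subset of the disjoint union of $V$ and two copies of $T$. The first term of $c$ is then a coverage function. The second and third terms are weighted directed cut functions, with an arc from each terminal in $V$ to its first or second copy. All three are submodular, so
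\[
c(S,I,J)+c(S',I',J')\ge c(S\cap S',I\cap I',J\cap J')+c(S\cup S',I\cup I',J\cup J').
\]
Choosing minimizers on the left gives $f(S)+f(S')\ge f(S\cap S')+f(S\cup S')$. The same inequality with $J=I$ and $J'=I'$ handles $g$.
\end{proof}

Next we compare the two optima.

\begin{lemma}\label{lem:gap}
For every orientation,
\[
\opt(f)\le M:=|E|+k\Big(\frac\tau2+\delta\Big)m
\qquad\text{and}\qquad
\opt(g)\ge L:=|E|+\Big(k\tau-\frac{\tau(\tau+1)}2\Big)m.
\]
\end{lemma}
\begin{proof}
For the first bound, give each edge to its head, so that $V_i=\{i\}\cup H(\{i\})$. Then $f(V_i)\le c(V_i,\emptyset,\{i\})=|H(\{i\})|+a$, and these values sum to $M$.

For the second, take any feasible partition. Since $V_i\cap T=\{i\}$, observation \eqref{eq:nested} gives
\[
g(V_i)=|V_i\cap E|+\min\big\{|E(\{i\})\setminus V_i|,\ \tau m\big\}.
\]
Suppose that the first term attains this minimum for exactly $q$ terminals. Each of the $\binom q2m$ edges joining two of these terminals is missing from the part of at least one of its ends. Hence
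\[
\sum_{i=1}^kg(V_i)\ge|E|+\binom q2m+(k-q)\tau m=L+\frac{(q-\tau)(q-\tau-1)}2\,m\ge L,
\]
because a product of two consecutive integers is non-negative.
\end{proof}

\begin{remark}
For $k=3$ and $\tau=1$, the multigraph is a triangle with $m$ copies of each side. The two bounds are $M=(4.5+3\delta)m$ and $L=5m$, which explains the factor $10/9$.
\end{remark}

\subsubsection{Lower Bound from the Gap Instance}\label{sec:query}

From now on, the edges are oriented independently and uniformly at random. We use Hoeffding's inequality \cite{Hoe}: if $X$ is a sum of at most $\ell$ independent $\{0,1\}$-valued random variables, then $\Pr[X\le\Ex[X]-s]\le e^{-2s^2/\ell}$ for all $s>0$.

\begin{lemma}\label{lem:hide}
For every fixed $S\subseteq V$, we have $\Pr[f(S)\ne g(S)]\le3^ke^{-4\delta^2m/k^2}$.
\end{lemma}
\begin{proof}
By definition, $f(S)\le g(S)$. If the inequality is strict, then by \eqref{eq:nested} one of the at most $3^k$ pairs $I\subsetneq J\subseteq S\cap T$ satisfies $c(S,I,J)<g(S)$. We bound the probability of this event for a fixed pair.

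The set $D:=E(J)\setminus(S\cup E(I))$ does not depend on the orientation. With $X:=|D\cap H(J)|$ and $r:=|J\setminus I|\ge1$, we have
\[
c(S,I,J)=c(S,I,I)+X-br\qquad\text{and}\qquad c(S,J,J)=c(S,I,I)+|D|-\tau mr.
\]
Since $b=\tau m/2-\delta m$, it follows that
\[
c(S,I,J)=\frac{c(S,I,I)+c(S,J,J)}2+X-\frac{|D|}2+\delta mr\ \ge\ g(S)+X-\frac{|D|}2+\delta m.
\]
So $c(S,I,J)<g(S)$ forces $X<|D|/2-\delta m$. Every edge of $D$ has an end in $J$, so it lies in $H(J)$ with probability at least $1/2$, independently of the other edges. Thus $\Ex[X]\ge|D|/2$. As $|D|\le k^2m/2$, Hoeffding's inequality bounds the probability of the event by $e^{-4\delta^2m/k^2}$. A union bound over the pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $|E|=\binom k2m$, the ratio
\[
\frac LM=\frac{k(k-1)+2k\tau-\tau(\tau+1)}{k(k-1)+k\tau+2k\delta}
\]
is independent of $m$ and tends to $\rho$ as $\delta\to0$. Fix $\delta$ so that $L/M>\rho-\epsilon$.

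Consider an algorithm that makes at most $N:=e^{2\delta^2m/k^2}$ queries. By Lemma~\ref{lem:valid}, both $f$ and $g$ are valid inputs. Fix the random bits of the algorithm and run it on $g$. Its queries and the $k$ parts it returns form at most $N+k$ sets, none of which depends on the orientation. By Lemma~\ref{lem:hide}, $f$ agrees with $g$ on all these sets except with probability at most
\[
\eta:=(N+k)\,3^ke^{-4\delta^2m/k^2},
\]
and $\eta\to0$ as $m\to\infty$. When they agree, the run on $f$ makes the same queries and returns the same partition. That partition has the same cost under $f$ as under $g$, which is at least $L$ by Lemma~\ref{lem:gap}.

Averaging over the random bits, we find one orientation for which the algorithm, run on $f$, returns a partition of cost at least $L$ with probability at least $1-\eta$. For large $m$, Lemma~\ref{lem:gap} gives
\[
(1-\eta)L>(\rho-\epsilon)M\ge(\rho-\epsilon)\opt(f).
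\]
So the algorithm misses the factor $\rho-\epsilon$ in expectation, and attains it with probability at most $\eta$. Finally, $n=k+\binom k2m$ with $k$ and $\delta$ constant, so $N=2^{\Omega(n)}$. Other values of $n$ are covered by adding fewer than $\binom k2$ elements that both functions ignore.
\end{proof}

\end{document}
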